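\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{a4wide}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Hone}{\mathcal{H}^1}
\newcommand{\defeq}{\coloneqq}
\newcommand{\per}{\mathcal{P}}
\newcommand{\dis}[2]{\mathrm{d}(#1,#2)}
\newcommand{\comp}{\mathfrak{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Gg}{\Gamma_{\mathrm{g}}}
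\newcommand{\Gb}{\Gamma_{\mathrm{b}}}
\newcommand{\ssubset}{\subset\!\subset}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A short proof of the stability of the planar lens]{A short proof of the stability inequality for the planar lens partition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonacini, Cristoferi and Topaloglu proved that the perimeter deficit of an area-preserving perturbation of the planar standard lens partition, supported in a ball of radius $R$, controls the square of its distance from the lens. We give a short proof of this theorem, based on the divergence theorem and on slicing by vertical lines. It uses no compactness, no regularity theory and no isoperimetric inequality, and it does not assume that the lens is minimizing. The resulting constant is explicit and has the optimal order $R^{-3}$ for large $R$.
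\end{abstract}

\maketitle


\section{Introduction}\label{sec:intro}

The cluster problem asks for the cheapest way, in terms of interfacial area, to enclose and separate finitely many given volumes (see \cite[Part~IV]{Maggi}). If two or more regions are allowed to have infinite volume, the total interface is infinite, and one looks instead for partitions that cannot be improved by any compactly supported, volume-preserving modification.

A basic example is the \emph{standard lens partition} of the plane. Its one bounded region is enclosed by two circular arcs, which meet at 120 degrees the two half-lines separating the unbounded regions. Alama, Bronsard and Vriend \cite{AlaBroVri} identified it as the only local minimizer with one finite and two infinite regions. Further local minimizers were found by Novaga, Paolini and Tortorelli \cite{NovPaoTor}. Bronsard and Novack \cite{BroNov} treated weighted lenses in every dimension, and Benitez \cite{Ben} studied the anisotropic planar problem.

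This paper concerns the quantitative form of minimality, in which the excess of perimeter bounds the squared $L^1$-distance from the minimizer. Such inequalities are known for the ball \cite{FusMagPra}, for the planar double bubble \cite{CicLeoMag17} and, by a recent preprint of Zhang \cite{Zha}, for double bubbles in all dimensions. For the planar lens the inequality is due to Bonacini, Cristoferi and Topaloglu \cite[Theorem~2.5]{BonCriTop}, whose proof is the only one we know of. It starts from the unique minimality of the lens and argues by contradiction. A version of the selection principle of \cite{CicLeo}, adapted to a boundary condition, produces quasi-minimizing competitors. The improved convergence theorem of \cite{CicLeoMag16} shows that these are $C^1$-close to the lens, and a computation on graphs concludes.

We prove the same theorem, with an explicit constant, by working directly on an arbitrary competitor (Theorem~\ref{thm:main}). The idea is to choose a comparison partition that fits the competitor. Let $S$ be the projection of the finite region on the horizontal axis. We dilate the lens until its width equals the measure of $S$, cut it along vertical lines, and place the pieces over $S$, bridging the gaps by horizontal segments. One application of the divergence theorem shows that the deficit controls both the dilation factor and the tilt of the competitor's interfaces relative to this \emph{stretched lens}. Vertical lines that meet the interfaces three or more times cause no difficulty, because two crossings per line already pay for the lens. A Poincar\'e inequality turns the bound on the tilt into an $L^1$-bound. Finally, the stretched lens contains the dilated one, so its distance from a true lens can be read off from its area.

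Several ingredients have earlier sources. Comparing a curve with a circle of the same width is the idea of Schmidt's proof of the isoperimetric inequality \cite{Sch}, and calibrations adapted to the competitor were used for the planar double bubble by Dorff, Lawlor, Sampson and Wilson \cite{DorLawSamWil}. Vertical slicing enters the symmetrization argument for the lens in \cite{BroNov}. Retaining the error of a calibration as a tilt-excess, and combining it with slicing in place of regularity theory, is the method of Fischer, Hensel, Laux and Simon \cite{FisHenLauSim} for flat networks, and of Hensel and Laux \cite{HenLau} for the ball. Closest to our argument is the proof of \cite[Theorem~4.2]{BonCriTop}, where a $C^1$-small perturbation is compared with a dilated lens by means of the Poincar\'e inequality; the term $m(\lambda-1)^2/\lambda$ in \eqref{eq:deficit} below already appears there. What we add is the stretched lens and the counting of crossings, which make such a comparison work for every partition and so remove the reduction to smooth perturbations. Unlike that reduction, our argument is specific to the lens.

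\medskip
Section~\ref{sec:main} fixes the notation, lists the standard facts that we use, and states the theorem. In Section~\ref{sec:deficit} we construct the stretched lens and bound the deficit from below. The proof is completed in Section~\ref{sec:stability}.


\section{Definitions and main result}\label{sec:main}

\subsection{Planar partitions: definitions and standard facts}\label{subsec:def}

Points of the plane are written $(x,y)$, and $H^\pm\defeq\{\pm y>0\}$. We denote by $|\cdot|$ the Lebesgue measure in $\R$ or in $\R^2$, and by $B_R(z)$ the open ball with radius $R$ and center $z$. A set $F$ of locally finite perimeter has reduced boundary $\partial^*F$ and outer unit normal $\nu_F$.

\begin{definition}[Partition]
A \emph{partition} is a triple $\E=(\E(1),\E(2),\E(3))$ of Borel sets of locally finite perimeter that, up to null sets, are pairwise disjoint and cover $\R^2$. Its interfaces, its reduced boundary, and its perimeter in a Borel set $\Omega$ are
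\[
\E(i,j)\defeq\partial^*\E(i)\cap\partial^*\E(j),\qquad
\partial^*\E\defeq\bigcup_{i=1}^3\partial^*\E(i),\qquad
\per(\E;\Omega)\defeq\Hone(\partial^*\E\cap\Omega).
\]
\end{definition}

The distance between two partitions,
\[
\dis{\E}{\F}\defeq\frac12\sum_{i=1}^3|\E(i)\triangle\F(i)|,
\]
is the area of the set of points to which $\E$ and $\F$ assign different labels. In particular
\begin{equation}\label{eq:dist}
|\E(1)\triangle\F(1)|\leq\dis{\E}{\F}\leq|\E(2)\triangle\F(2)|+|\E(3)\triangle\F(3)|.
\end{equation}

Apart from the divergence theorem, we need three standard facts about a partition $\E$.
\begin{enumerate}
\item[(i)] \emph{Interfaces} \cite[Theorem~4.17]{AmbFusPal}. Up to an $\Hone$-null set, $\partial^*\E$ is the disjoint union of $\E(1,2)$, $\E(1,3)$ and $\E(2,3)$, and $\nu_{\E(i)}=-\nu_{\E(j)}$ on $\E(i,j)$. We orient $\partial^*\E$ by the normal $\nu=(\nu_1,\nu_2)$ given by
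\[
\nu\defeq\nu_{\E(1)}\quad\text{on }\partial^*\E(1),\qquad \nu\defeq\nu_{\E(3)}\quad\text{on }\E(2,3).
\]
\item[(ii)] \emph{Coarea formula} \cite[Theorem~2.93]{AmbFusPal}. If $\Gamma$ is a countably $\Hone$-rectifiable set (such as a reduced boundary) with unit normal $\nu$, and $g\geq0$ is a Borel function, then
\begin{equation}\label{eq:coarea}
\int_\Gamma g\,|\nu_2|\dd\Hone=\int_\R\ \sum_{y\,:\,(x,y)\in\Gamma}g(x,y)\dd x.
\end{equation}
\item[(iii)] \emph{Slicing} (\cite{Vol}; see \cite[Theorem~2.4]{BarCagFus} and, for partitions, \cite[Section~3.2]{BroNov}). For a.e.\ $x$, the line $\{x\}\times\R$ meets $\partial^*\E$ in a locally finite set of points, which we call \emph{crossings}. They divide the line into intervals, each contained in a single region up to a set of zero length. At a crossing with $\E(i)$ below and $\E(j)$ above we have $i\neq j$, the crossing belongs to $\E(i,j)$, and $\nu_{\E(i)}$ has positive second component.
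\end{enumerate}

\subsection{Main result: stability with an explicit constant}\label{subsec:lens}

\begin{definition}[Standard lens partition]
For $m>0$ let $r_m\defeq\sqrt m\,\bigl(\frac{2\pi}{3}-\frac{\sqrt3}{2}\bigr)^{-1/2}$. The \emph{standard lens} of area $m$ and the \emph{standard lens partition} are
\[
L_m\defeq\Bigl\{|x|<\tfrac{\sqrt3}{2}r_m,\ |y|<\sqrt{r_m^2-x^2}-\tfrac12r_m\Bigr\},
\qquad
\Lc_m\defeq(L_m,\,H^+\setminus L_m,\,H^-\setminus L_m).
\]
\end{definition}

As in \cite{BonCriTop}, the class of competitors $\comp_R(\Lc_m)$ consists of the partitions $\E$ with $|\E(1)|=m$ for which there are an isometry $T$ and a point $z$ such that $T(\E(i))\triangle\Lc_m(i)\ssubset B_R(z)$ for $i=1,2,3$. The \emph{deficit} and the \emph{asymmetry} of such a partition are
\begin{align*}
\delta(\E,\Lc_m)&\defeq\per(T(\E);B_R(z))-\per(\Lc_m;B_R(z)),\\
\Delta(\E,\Lc_m)&\defeq\inf\bigl\{\dis{\E}{T'(\Lc_m)}\,:\,T'\text{ isometry of }\R^2\bigr\}.
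\end{align*}
The following is \cite[Theorem~2.5]{BonCriTop}, with an explicit value for the constant. Its proof is concluded at the end of Section~\ref{sec:stability}.

\begin{theorem}[Stability of the standard lens]\label{thm:main}
For every $m>0$ and $R>0$,
\begin{equation}\label{eq:main}
\delta(\E,\Lc_m)\geq\frac{10^{-4}}{(R+r_m)^3}\,\Delta(\E,\Lc_m)^2\qquad\text{for all }\E\in\comp_R(\Lc_m).
\end{equation}
\end{theorem}

\begin{remark}
For $R\geq r_m$ the constant is optimal up to a universal factor, as the sawtooth of \cite[Remark~3.1]{BonCriTop} shows. Far from $L_m$, transfer from $\Lc_m(2)$ to $\Lc_m(3)$ an isosceles triangle of height $t<R/2$ whose base, of length $R$, lies on the $x$-axis. The deficit is $\sqrt{R^2+4t^2}-R\leq2t^2/R$. The only isometric copies $\Lc'$ of $\Lc_m$ at finite distance from the new partition $\E$ are the horizontal translates, and for each of them $\int(\chi_{\E(3)}-\chi_{\Lc'(3)})=Rt/2$. Hence the asymmetry is $Rt/2$, and no constant larger than $8R^{-3}$ is possible in \eqref{eq:main}.
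\end{remark}


\section{The stretched lens and the deficit estimate}\label{sec:deficit}

From now on $\E\in\comp_R(\Lc_m)$ is fixed. Both sides of \eqref{eq:main} scale like a length, so we assume $r_m=1$, that is, $m=\frac{2\pi}{3}-\frac{\sqrt3}{2}$. We write $L$, $\Lc$, $\delta$, $\Delta$ for $L_m$, $\Lc_m$, $\delta(\E,\Lc_m)$, $\Delta(\E,\Lc_m)$. Replacing $\E$ by $T(\E)$, we also assume that
\[
\E(i)\triangle\Lc(i)\ssubset B\defeq B_R(z),\qquad i=1,2,3.
\]
Let $\ell\defeq\frac{\sqrt3}{2}$, and let $u(t)\defeq\sqrt{1-t^2}-\frac12$ for $|t|\leq\ell$ and $u(t)\defeq0$ otherwise. Then $L=\{|y|<u(x)\}$ and $\int_{-\ell}^{\ell}2u\dd t=m$.

The essential projection of the finite region,
\[
S\defeq\bigl\{x\in\R\,:\,\Hone\bigl(\E(1)\cap(\{x\}\times\R)\bigr)>0\bigr\},
\]
is a bounded Borel set of positive measure. We set
\[
\lambda\defeq\frac{|S|}{2\ell},\qquad
\phi(x)\defeq-\ell+\frac{|S\cap(-\infty,x)|}{\lambda},\qquad
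\psi\defeq\sqrt{1-\phi^2}.
\]
The function $\phi$ is Lipschitz and nondecreasing from $-\ell$ to $\ell$, with $\phi'=\chi_S/\lambda$ a.e.; in particular $\frac12\leq\psi\leq1$. Functions of $x$ are also regarded as functions on $\R^2$.

\begin{definition}[Stretched lens]\label{def:stretched}
Let $U\defeq\lambda\,u\circ\phi=\lambda(\psi-\frac12)$. The \emph{stretched lens partition} associated with $\E$ is (see Figure~\ref{fig:stretched})
\[
\K\defeq\bigl(\{|y|<U(x)\},\ \{y>U(x)\},\ \{y<-U(x)\}\bigr).
\]
\end{definition}

\begin{figure}[ht]
\begin{tikzpicture}[scale=2.4,line cap=round,line join=round]
  \filldraw[thick,fill=blue!15] (-0.866,0) arc (150:70:1) -- (0.942,0.44) arc (70:30:1) arc (-30:-70:1) -- (0.342,-0.44) arc (-70:-150:1);
  \draw[thick] (-1.6,0) -- (-0.866,0);
  \draw[thick] (1.466,0) -- (2.2,0);
  \draw[dashed] (0.342,0.44) arc (70:30:1) arc (-30:-70:1);
  \draw[dotted] (-0.866,0) -- (-0.866,-0.7);
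  \draw[dotted] (0.342,0.44) -- (0.342,-0.7);
  \draw[dotted] (0.942,0.44) -- (0.942,-0.7);
  \draw[dotted] (1.466,0) -- (1.466,-0.7);
  \draw[ultra thick] (-0.866,-0.7) -- (0.342,-0.7);
  \draw[ultra thick] (0.942,-0.7) -- (1.466,-0.7);
  \node[left] at (-0.9,-0.7) {$S$};
  \node at (-0.15,0) {$\K(1)$};
  \node at (-1.2,0.3) {$\K(2)$};
  \node at (-1.2,-0.3) {$\K(3)$};
\end{tikzpicture}
\caption{The stretched lens when $S$ consists of two intervals. It contains a translate of $\lambda L$ (dashed).}\label{fig:stretched}
\end{figure}

The function $U$ is Lipschitz, and we use the everywhere defined representative $U'=-(\phi/\psi)\chi_S$ of its derivative. The vectors
\[
\tau^{(2)}\defeq(1,U'),\qquad\tau^{(3)}\defeq(1,-U')
\]
are tangent to the boundaries of $\K(2)$ and $\K(3)$ respectively, and $|\tau^{(i)}|\leq1/\psi\leq2$. The next proposition says that they are almost tangent to the boundaries of $\E(2)$ and $\E(3)$ as well.

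\begin{proposition}\label{prop:deficit}
We have
\begin{equation}\label{eq:deficit}
m\,\frac{(\lambda-1)^2}{\lambda}\leq\delta
\qquad\text{and}\qquad
\int_{\partial^*\E(i)}\bigl(\tau^{(i)}\cdot\nu\bigr)^2\dd\Hone\leq64\,\delta\quad\text{for }i=2,3.
\end{equation}
\end{proposition}

\begin{proof}
Fix a bounded open interval $J$ with $B\cup L\ssubset J\times\R$, and let $\Gamma\defeq\partial^*\E\cap(J\times\R)$. Since $\per(\Lc;J\times\R)=|J|-\sqrt3+\frac{4\pi}{3}=|J|+2m$, we have
\begin{equation}\label{eq:length}
\Hone(\Gamma)=|J|+2m+\delta.
\end{equation}

\smallskip\noindent\emph{Step 1: an identity.}
Let $w\defeq2\psi$ on $S$ and $w\defeq1$ on $J\setminus S$. Then $w-1=2\lambda\,u(\phi)\phi'$ a.e.\ in $J$, so that $\int_Jw\dd x=|J|+\lambda m$. The Lipschitz vector field $(\phi,0)$ has divergence $1/\lambda$ a.e.\ in the bounded set $\E(1)$, which has area $m$. By the divergence theorem,
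\begin{equation}\label{eq:identity}
\int_{\partial^*\E(1)}\phi\,\nu_1\dd\Hone+\int_Jw\dd x=|J|+\lambda m+\frac m\lambda.
\end{equation}
We split the left-hand side according to the number of crossings. Choose a Borel set $G\subset J$ such that (iii) holds with at most two crossings for every $x\in G$, while there are at least three crossings for a.e.\ $x\in J\setminus G$. Let $\Gg\defeq\Gamma\cap(G\times\R)$ and $\Gb\defeq\Gamma\setminus\Gg$.

\smallskip\noindent\emph{Step 2: lines with at most two crossings.}
Define a unit vector field $n=(n_1,n_2)$ on $\Gg$ by
\[
n\defeq(\phi,\psi)\ \text{ on }\E(1,2),\qquad
n\defeq(\phi,-\psi)\ \text{ on }\E(1,3),\qquad
n\defeq(0,1)\ \text{ on }\E(2,3).
\]
Read from bottom to top, every vertical line starts in $\E(3)$ and ends in $\E(2)$. For $x\in G$ the sequence of labels is therefore either $3,1,2$, in which case $x\in S$, or $3,2$, in which case $x\notin S$. In both cases $n_2$ and $\nu_2$ have the same sign at each crossing, and the values of $|n_2|$ at the crossings add up to $w(x)$. By \eqref{eq:coarea} we get $\int_Gw\dd x=\int_{\Gg}n_2\nu_2\dd\Hone$, whence
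\begin{equation}\label{eq:good}
\int_{\Gg\cap\partial^*\E(1)}\phi\,\nu_1\dd\Hone+\int_Gw\dd x
=\int_{\Gg}n\cdot\nu\dd\Hone
=\Hone(\Gg)-\frac12\int_{\Gg}|\nu-n|^2\dd\Hone.
\end{equation}

\smallskip\noindent\emph{Step 3: the remaining lines.}
We have $w\leq2\psi$ on $J$, and there are at least three crossings for a.e.\ $x\in J\setminus G$. Hence \eqref{eq:coarea} gives $\int_{J\setminus G}w\dd x\leq\int_{\Gb}\frac23\psi|\nu_2|\dd\Hone$. By the Cauchy--Schwarz inequality and $\psi\geq\frac12$,
\[
|\phi|\,|\nu_1|+\tfrac23\psi\,|\nu_2|\leq\sqrt{\phi^2+\tfrac49\psi^2}=\sqrt{1-\tfrac59\psi^2}\leq\sqrt{\tfrac{31}{36}}<\tfrac{15}{16}.
\]
Therefore
\begin{equation}\label{eq:bad}
\int_{\Gb\cap\partial^*\E(1)}\phi\,\nu_1\dd\Hone+\int_{J\setminus G}w\dd x\leq\frac{15}{16}\Hone(\Gb).
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.}
Subtracting \eqref{eq:identity} from \eqref{eq:length}, and using \eqref{eq:good} and \eqref{eq:bad}, we find
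\begin{equation}\label{eq:master}
\delta\geq m\,\frac{(\lambda-1)^2}{\lambda}+\frac12\int_{\Gg}|\nu-n|^2\dd\Hone+\frac1{16}\Hone(\Gb).
\end{equation}
This contains the first inequality in \eqref{eq:deficit}. Now let $i\in\{2,3\}$. By Step~2, the set $\Gg\cap\E(1,i)$ lies over $S$, where $U'=-\phi/\psi$, and $\Gg\cap\E(2,3)$ lies over $J\setminus S$, where $U'=0$. On both sets $\tau^{(i)}\cdot n=0$, so that $|\tau^{(i)}\cdot\nu|\leq2|\nu-n|$ on $\Gg\cap\partial^*\E(i)$. Moreover $|\tau^{(i)}\cdot\nu|\leq2$ on $\Gb$, and $\tau^{(i)}\cdot\nu=0$ outside $J\times\R$. Thus, by \eqref{eq:master},
\[
\int_{\partial^*\E(i)}\bigl(\tau^{(i)}\cdot\nu\bigr)^2\dd\Hone\leq4\int_{\Gg}|\nu-n|^2\dd\Hone+4\Hone(\Gb)\leq64\,\delta.\qedhere
\]
\end{proof}


\section{Stability of the lens}\label{sec:stability}

To pass from tilt to area we use the one-dimensional Poincar\'e inequality along the vertical translates of a graph.

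\begin{lemma}\label{lem:poincare}
Let $I$ be a bounded open interval, let $V:\R\to\R$ be Lipschitz, and let $F$ be a set of locally finite perimeter with $F\triangle\{y>V(x)\}\ssubset I\times\R$ up to a null set. Then, for any Borel representative of $V'$,
\[
\bigl|F\triangle\{y>V(x)\}\bigr|\leq\frac{|I|}{2}\int_{\partial^*F\cap(I\times\R)}\bigl|(1,V')\cdot\nu_F\bigr|\dd\Hone.
\]
\end{lemma}

\begin{proof}
The function $h(x,y)\defeq\chi_F(x,y+V(x))-\chi_{H^+}(x,y)$ has compact support in $I\times\R$, and $\|h\|_{L^1}=|F\triangle\{y>V(x)\}|$. For $\zeta\in C^1_c(I\times\R)$ we have
\[
\int_{\R^2}h\,\partial_x\zeta\dd x\dd y
=\int_F(\partial_x\zeta)(x,y-V(x))\dd x\dd y
=\int_{\partial^*F}\zeta(x,y-V(x))\,(1,V')\cdot\nu_F\dd\Hone.
\]
For smooth $V$, the second equality is the divergence theorem for the field $\zeta(x,y-V(x))(1,V'(x))$. For Lipschitz $V$ it follows by mollifying $V$ and using dominated convergence. Indeed, the mollified derivatives converge boundedly to $V'$ outside a Borel null set $N\subset\R$, and by \eqref{eq:coarea} the second component of $\nu_F$ vanishes $\Hone$-a.e.\ on $\partial^*F\cap(N\times\R)$.

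Consequently, the total variation $|D_xh|(I\times\R)$ is at most the integral in the statement. It remains to observe that $\|h\|_{L^1}\leq\frac12|I|\,|D_xh|(I\times\R)$. For smooth $h$ with compact support in $I\times\R$ this follows by integrating $2|h(x,y)|\leq\int_I|\partial_xh(s,y)|\dd s$, and the general case follows by mollification.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We keep the normalization of Section~\ref{sec:deficit} and set $\rho\defeq R+1$. By Proposition~\ref{prop:deficit} we have $\delta\geq0$, and we must show that $\Delta\leq100\,\rho^{3/2}\sqrt\delta$. If $\delta>\rho$, this follows from $\Delta\leq\dis{\E}{\Lc}\leq\pi R^2$. Assume then that $\delta\leq\rho$.

\smallskip\noindent\emph{Step 1: from the competitor to the stretched lens.}
There is an open interval $I$ of length $2\rho$ such that $B$ and, up to null sets, all the sets $\E(i)\triangle\K(i)$ are compactly contained in $I\times\R$. Indeed, if $B$ meets $L$, the projection of $B\cup L$ on the $x$-axis is an interval of length less than $2\rho$ containing $S$, and $U=u=0$ outside it. If $B$ does not meet $L$, then $L\subset\E(1)$, and the two sets have the same area; hence $S=(-\ell,\ell)$ up to a null set, and $U=u$ everywhere.

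In this strip we have
\[
\per(\E;I\times\R)=\per(\Lc;I\times\R)+\delta\leq2\rho+\tfrac{4\pi}{3}+\rho\leq8\rho.
\]
We apply Lemma~\ref{lem:poincare} to $F=\E(2)$ with $V=U$, and to $F=\R^2\setminus\E(3)$ with $V=-U$. The Cauchy--Schwarz inequality and Proposition~\ref{prop:deficit} give, for $i=2,3$,
\[
|\E(i)\triangle\K(i)|\leq\rho\int_{\partial^*\E(i)\cap(I\times\R)}\bigl|\tau^{(i)}\cdot\nu\bigr|\dd\Hone\leq\rho\sqrt{8\rho}\,\sqrt{64\,\delta}\leq23\,\rho^{3/2}\sqrt\delta.
\]
By \eqref{eq:dist},
\begin{equation}\label{eq:EK}
\dis{\E}{\K}\leq46\,\rho^{3/2}\sqrt\delta.
\end{equation}

\smallskip\noindent\emph{Step 2: from the stretched lens to the lens.}
Choose $c\in\R$ with $\phi(c)=0$, and let $L'$ and $\Lc'$ be the translates of $L$ and $\Lc$ by $(c,0)$. Since $|\phi(x)|\leq|x-c|/\lambda$ and $u(t)$ is a nonincreasing function of $|t|$, we have $U(x)\geq\lambda u\bigl((x-c)/\lambda\bigr)$. In other words, $\K(1)\supset(c,0)+\lambda L$. As $L$ is convex and contains the origin,
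\[
|L'\setminus\K(1)|\leq|L\setminus\lambda L|=m(1-\lambda^2)_+\leq2m(1-\lambda)_+\leq2\sqrt{m\delta},
\]
where the last step uses the first inequality in \eqref{eq:deficit}. Outside $\K(1)\cup L'$ the partitions $\K$ and $\Lc'$ agree a.e. Recalling that $|L'|=|\E(1)|$ and using \eqref{eq:dist}, we obtain
\begin{equation}\label{eq:KL}
\dis{\K}{\Lc'}=|\K(1)\triangle L'|=|\K(1)|-|\E(1)|+2|L'\setminus\K(1)|\leq\dis{\E}{\K}+4\sqrt{m\delta}.
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.}
Since $m<2$ and $\rho>1$, the triangle inequality, \eqref{eq:EK} and \eqref{eq:KL} yield
\[
\Delta\leq\dis{\E}{\Lc'}\leq2\,\dis{\E}{\K}+4\sqrt{m\delta}\leq100\,\rho^{3/2}\sqrt\delta.\qedhere
\]
\end{proof}


\end{document}
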